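\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{Corollaryx}{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\DP}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}

\title[Marked cubic surfaces and sixteen lines]
{Cohomology of the moduli space of marked cubic surfaces via sixteen lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bergvall and Gounelas describing the rational
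cohomology of the moduli space of marked cubic surfaces as a representation of $W(E_6)$.
The proof combines the Leray--Hirsch theorem, the incidence graph of the sixteen lines on
a quartic Del Pezzo surface and six columns of the character table of $W(E_6)$. All
calculations are done by hand.
\end{abstract}

\maketitle

\section{Introduction}

A geometric marking of a smooth complex cubic surface is a choice of six ordered, pairwise
disjoint lines on it. Contracting them gives six points in general position in $\PP^2$, so
the marked cubic surfaces are parametrised by a smooth fourfold $\DP_3$. The Weyl group
$W(E_6)$ permutes the markings of each surface, and therefore acts on $\DP_3$ and on its
cohomology.

\subsection{The main result}

Following \cite[\S 13.2]{carter}, we write $\phi_n^e$ for the irreducible representation of
$W(E_6)$ of dimension $n$ which first occurs in the $e$-th symmetric power of the reflection
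representation. Our purpose is to give an elementary proof of the following result.

\begin{Theorem}[Bergvall--Gounelas, {\cite[Theorem 1.1]{BG}}]\label{thm:main}
The groups $\HH^i=\HH^i(\DP_3,\QQ)$ vanish for $i>4$, and as representations of $W(E_6)$ the
others are
\[
\begin{array}{l}
\HH^0=\phi_1^0,\\[2pt]
\HH^1=\phi_{15}^4,\\[2pt]
\HH^2=\phi_{81}^6,\\[2pt]
\HH^3=\phi_{15}^5+\phi_{80}^7+\phi_{90}^8,\\[2pt]
\HH^4=\phi_{10}^9+\phi_{80}^7+\phi_{30}^3+\phi_{30}^{15}.
\end{array}
\]
\end{Theorem}

The only earlier proof that we know of is the one in \cite{BG}. It finds the restriction to
$S_6$ from eleven twisted point counts over finite fields and a purity theorem. It then
embeds the cohomology in that of several spaces built from hyperplane and toric
arrangements, which is found by computer. The candidates that survive are separated by
positivity of point counts and by Euler characteristics. The proof below needs no point
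counts, mixed Hodge theory, moduli of anticanonical curves or machine calculation.

\subsection{Sketch of the proof}

Forgetting the sixth point makes $\DP_3$ a fibre bundle over the moduli space $\DP_4$ of
marked quartic Del Pezzo surfaces, equivariantly for $W(D_5)\subset W(E_6)$. The fibre is
the complement of the sixteen lines on a quartic Del Pezzo surface, and the base is the
complement of the ten lines on the quintic one. In Section~\ref{sec:complements} we read
off the cohomology of both from the incidence graphs of the lines, and show that
$\HH^*(\DP_3)$ is their tensor product. The trace of an element of $W(D_5)$ is then found by
counting fixed vertices and edges, which we do for six elements in
Section~\ref{sec:counts}.

These six traces suffice. The main reason is that $\HH^3$ and $\HH^4$ have no invariants
under the normal subgroup $(\ZZ/2\ZZ)^4$ of $W(D_5)$, which excludes $17$ of the $25$
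irreducible representations of $W(E_6)$. The multiplicities of the other eight satisfy a
small linear system with only one nonnegative solution (Section~\ref{sec:proof}).

\subsection{Further comments}

The fibration is well known. In \cite{BG}, where it is attributed to Arnold, it gives the
Betti numbers, and its $W(D_5)$-equivariance is used in the last step of the proof to show
that certain Euler characteristics vanish. That step was our starting point. The fibration
also gives the Euler characteristic of $\DP_3$ in \cite[\S 4]{EGPSY}, and Das--O'Connor
\cite{DOC} use its analogue for six points with no three collinear, together with point
counts. The statement about $\HH^1$ is essentially contained in the description of the units
of $\DP_3$ by Hacking--Keel--Tevelev \cite{HKT}, and the Weyl group representation spanned
by the lines of a Del Pezzo surface is studied by Pirio \cite{pirio}. What we add is the
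equivariant product formula of Proposition~\ref{prop:product} and the observation that it
determines the whole $W(E_6)$-action.

Along the way we recover the corresponding result in degree four.

\begin{Theorem}[\cite{BG}, \cite{DOC}]\label{thm:quartic}
The group $W(D_5)$ acts on $\DP_4$ through its quotient $S_5$. The nonzero rational
cohomology groups of $\DP_4$ lie in degrees $0$, $1$ and $2$, and are the irreducible
representations with partitions $[5]$, $[3,2]$ and $[3,1,1]$ respectively.
\end{Theorem}

\section{Geometric background}\label{sec:background}

We work over $\CC$, and all homology and cohomology has rational coefficients. The classical
facts in the next three paragraphs can be found in \cite[Chapter 8]{dolgachev} and
\cite{DO}.

Let $d\in\{3,4,5\}$ and $r=9-d$. Let $\Lambda_d$ be the lattice with orthogonal basis
$\ell,e_1,\dots,e_r$, where $\ell^2=1$ and $e_i^2=-1$, and put $k=-3\ell+\sum e_i$. A
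geometric marking of a Del Pezzo surface $X$ of degree $d$ is an isometry
$m\colon\Lambda_d\to\Pic X$ with $m(k)=K_X$. It presents $X$ as the blowup of $\PP^2$ in
points $P_1,\dots,P_r$, no three on a line and no six on a conic. We normalise
$P_1,P_2,P_3$ to be the coordinate points and $P_4$ to be $[1:1:1]$. The moduli space
$\DP_d$ of pairs $(X,m)$ then becomes a Zariski open subset of $(\PP^2)^{r-4}$. In
particular it is connected, and $\DP_5$ is a point.

The reflections in the roots $e_i-e_j$ and $\ell-e_1-e_2-e_3$ generate a Weyl group $W_d$,
of type $E_6$, $D_5$, $A_4$ for $d=3,4,5$. It acts on $\DP_d$ by $g(X,m)=(X,mg^{-1})$. The
reflection in $e_i-e_j$ exchanges $P_i$ and $P_j$, and the reflection in
$\ell-e_1-e_2-e_3$ applies $[x:y:z]\mapsto[1/x:1/y:1/z]$ to $P_4,\dots,P_r$.

Now let $d=4$ or $5$. The lines on $X$ are the exceptional curves $E_i$, the strict
transforms $L_{ij}$ of the lines $P_iP_j$ and, if $d=4$, the strict transform $C$ of the
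conic through the five points. Their classes span $\Pic X$. The pairs which meet are
$(E_i,L_{ij})$, $(E_i,C)$ and $(L_{ij},L_{i'j'})$ with $i,j,i',j'$ distinct. Each such pair
meets transversally in one point, and no three lines meet pairwise. We label the lines by
their classes in $\Lambda_d$ and denote their incidence graph by $\Gamma_d$. It is
connected, and $W_d$ acts on it. It has $10$ vertices and $15$ edges if $d=5$, and $16$
vertices and $40$ edges if $d=4$.

Let $X^\circ\subset X$ be the complement of the lines. It is exactly the set of possible
positions of a further point $P_{r+1}$. So the points of $\DP_{d-1}$ are the triples
$(X,m,p)$ with $p\in X^\circ$, and the forgetful map
\[
\pi\colon\DP_{d-1}\to\DP_d
\]
has fibre $X^\circ$ over $(X,m)$. The subgroup $W_d\subset W_{d-1}$ fixes the class
$e_{r+1}$ of the contracted curve. It therefore acts by
\begin{equation}\label{eq:action}
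g(X,m,p)=(X,mg^{-1},p),
\end{equation}
and $\pi$ is $W_d$-equivariant.

For $d=4$ we use the standard coordinates of type $D_5$. The vectors
$\eps_i=\ell-e_i+\frac12k$ satisfy $\eps_i\cdot k=0$, $\eps_i\cdot\eps_j=-\delta_{ij}$ and
\[
\eps_i-\eps_j=e_j-e_i,\qquad \eps_4+\eps_5=-(\ell-e_1-e_2-e_3).
\]
Hence $W(D_5)=N\rtimes S_5$, where $S_5$ permutes the $\eps_i$ as it does the points, and
$N\cong(\ZZ/2\ZZ)^4$ changes the signs of an even number of the $\eps_i$. We attach to a line
of class $\lambda$ the sign vector $(2\lambda\cdot\eps_i)_{i=1}^5$. This vector has no minus
signs for $C$, minus signs in places $i$ and $j$ for $L_{ij}$, and minus signs in all places
but $i$ for $E_i$. Thus \emph{the vertices of $\Gamma_4$ are the vectors in $\{\pm1\}^5$ with
product $1$, and two are adjacent when they differ in four places}.

\begin{Lemma}\label{lem:N}
The group $N$ acts trivially on $\DP_4$.
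\end{Lemma}

\begin{proof}
Let $P_5=[x:y:z]$. The reflection in $\eps_4+\eps_5$ replaces $(P_4,P_5)$ by
$([1:1:1],[1/x:1/y:1/z])$. The matrix $\mathrm{diag}(x,y,z)$ fixes $P_1,P_2,P_3$ and carries
this pair to $(P_5,P_4)$. So the reflections in $\eps_4+\eps_5$ and $\eps_4-\eps_5$ act in
the same way, and their product acts trivially. This product changes the signs of $\eps_4$
and $\eps_5$, and its conjugates generate $N$.
\end{proof}

\section{Cohomology of complements of lines}\label{sec:complements}

For $d=4,5$ let $C_0(\Gamma_d)$ and $C_1(\Gamma_d)$ be the spaces of rational oriented chains
of the graph $\Gamma_d$. We define a graded representation
$V_d=V_d^0\oplus V_d^1\oplus V_d^2$ of $W_d$ by
\[
V_d^0=\QQ,\qquad
V_d^1=\ker\bigl(C_0(\Gamma_d)\to\Lambda_d\otimes\QQ\bigr),\qquad
V_d^2=\HH_1(\Gamma_d),
\]
where the map sends a line to its class.

\begin{Lemma}\label{lem:fibre}
A marking $m$ of a Del Pezzo surface $X$ of degree $d=4$ or $5$ determines an isomorphism
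$\theta_m\colon\HH^*(X^\circ)\to V_d$, and $\theta_{mg^{-1}}=g\,\theta_m$ for $g\in W_d$.
\end{Lemma}

\begin{proof}
Let $Z$ be the union of the lines. Lefschetz duality gives
$\HH^i(X^\circ)=\HH_{4-i}(X,Z)$. As $Z$ is connected and $X$ has no odd homology, the
homology sequence of the pair shows that $\HH^i(X^\circ)=0$ for $i>2$ and that
\[
0\to\HH^1(X^\circ)\to\HH_2(Z)\to\HH_2(X)\to\HH^2(X^\circ)\to\HH_1(Z)\to0
\]
is exact. The space $Z$ is a union of $2$-spheres glued at points according to the
incidence graph. So $m$ identifies $\HH_2(Z)$ with $C_0(\Gamma_d)$ and $\HH_1(Z)$ with
$\HH_1(\Gamma_d)$. The middle map is surjective because the lines span
$\HH_2(X)=\Pic X\otimes\QQ$. This gives $\theta_m$. Replacing $m$ by $mg^{-1}$ only applies
$g$ to the labels of the lines.
\end{proof}

\begin{Lemma}\label{lem:onto}
For every fibre $X^\circ$ of $\DP_3\to\DP_4$, the restriction map
$\HH^*(\DP_3)\to\HH^*(X^\circ)$ is surjective.
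\end{Lemma}

\begin{proof}
The image is a subring $R$. For a nowhere vanishing regular function $u$, write $[u]$ for
the class of $\frac{1}{2\pi\sqrt{-1}}\,du/u$. Represent each $P_i$ by the vector $p_i$ whose
first nonzero coordinate is $1$; for $i\geq4$ this is always the first coordinate. Put
$u_{ij}=\det(p_i,p_j,p_6)$ for distinct $i,j\leq5$, and let $q$ be the determinant of the six
quadratic monomials evaluated at $p_1,\dots,p_6$. These functions vanish nowhere on $\DP_3$,
so $R$ contains the $[u_{ij}]$ and $[q]$.

Now fix $P_1,\dots,P_5$, and let $M\subset\PP^2$ be the complement of the ten lines
$P_iP_j$. These lines meet the conic only in the five points. Hence
$X^\circ=M\setminus C^\circ$, where $C^\circ$ is the conic with $P_1,\dots,P_5$ removed. It is
a smooth closed curve in $M$ with reduced equation $q=0$. We have the Gysin sequence
\[
\HH^n(M)\longrightarrow\HH^n(X^\circ)\xrightarrow{\ \Res\ }\HH^{n-1}(C^\circ),
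\]
in which $\Res([q]\cup\xi|_{X^\circ})=\xi|_{C^\circ}$ for $\xi\in\HH^{n-1}(M)$.

By Brieskorn \cite[Lemme 5]{brieskorn}, the cohomology ring of the complement of finitely
many affine hyperplanes $\{u=0\}$ is generated by the classes $[u]$. Taking $P_2P_3$ as the
line at infinity, we see that the $[u_{ij}]$ generate $\HH^*(M)$. So $R$ contains the kernel
of $\Res$.

On the conic, $u_{ij}/u_{ij'}$ has divisor $P_j-P_{j'}$, so the classes of these functions
span $\HH^1(C^\circ)$. Thus $\HH^*(M)\to\HH^*(C^\circ)$ is surjective, and the residue formula
shows that $\Res$ maps $R$ onto $\HH^*(C^\circ)$. Therefore $R=\HH^*(X^\circ)$.
\end{proof}

For $g\in W_d$ we write $P_d(g)=\sum_i\Tr(g,\HH^i(\DP_d))\,t^i$. If $d=4$ or $5$, let
$\tau(g)$ be the trace of $g$ on $\Lambda_d$ and let $n_0(g)$ be the number of vertices of
$\Gamma_d$ fixed by $g$. Let $n_1(g)$ be the number of edges with both ends fixed by $g$,
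minus the number of edges whose ends are exchanged by $g$.

\begin{Proposition}\label{prop:product}
For $d=4,5$ there is an isomorphism of graded representations of $W_d$
\[
\HH^*(\DP_{d-1})\cong\HH^*(\DP_d)\otimes V_d.
\]
Consequently $P_{d-1}(g)=P_d(g)\,Q_d(g)$ for $g\in W_d$, where
\[
Q_d(g)=1+\bigl(n_0(g)-\tau(g)\bigr)t+\bigl(n_1(g)-n_0(g)+1\bigr)t^2.
\]
\end{Proposition}

\begin{proof}
Blowing up the $r$ tautological sections of $\DP_d\times\PP^2$ gives a smooth projective
family over $\DP_d$. Its lines form a divisor with relative simple normal crossings, whose
complement is $\DP_{d-1}$. By Ehresmann's theorem for such pairs, the family has local
$C^\infty$ trivialisations which preserve each line. In particular $\pi$ is a fibre bundle.

For $y=(X,m)\in\DP_d$ let $\iota_y\colon X^\circ\to\DP_{d-1}$ be the inclusion of the fibre,
and put
\[
\rho=\theta_m\,\iota_y^*\colon\HH^*(\DP_{d-1})\to V_d.
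\]
The trivialisations preserve the labels of the lines and all orientations. So $\rho$ is
locally constant in $y$, and hence independent of $y$. By \eqref{eq:action} we have
$\iota_{gy}=g\,\iota_y$. Computing $\rho$ first at $gy$ and then at $y$ gives
\[
\rho\,(g^{-1})^*=\theta_{mg^{-1}}\,\iota_{gy}^*\,(g^{-1})^*=g\,\theta_m\,\iota_y^*=g\,\rho,
\]
so $\rho$ is equivariant. It is also surjective: for $d=4$ by Lemma~\ref{lem:onto}, and for
$d=5$ because the base is a point.

Since $W_d$ is finite, $\rho$ has a graded equivariant linear section $\gamma$, and
$\iota_y^*\gamma$ is an isomorphism for every $y$. The Leray--Hirsch theorem
\cite[Theorem 4D.1]{hatcher} then says that the equivariant map
\[
\HH^*(\DP_d)\otimes V_d\to\HH^*(\DP_{d-1}),\qquad \xi\otimes v\mapsto\pi^*\xi\cup\gamma(v),
\]
is an isomorphism. Finally, $n_i(g)$ is the trace of $g$ on $C_i(\Gamma_d)$, and in the
representation ring $V_d^1=C_0(\Gamma_d)-\Lambda_d\otimes\QQ$ and
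$V_d^2=C_1(\Gamma_d)-C_0(\Gamma_d)+\QQ$. So $Q_d(g)$ is the graded trace of $g$ on $V_d$.
\end{proof}

\section{Line counts}\label{sec:counts}

\subsection{The ten lines}

As $\DP_5$ is a point, $P_4(g)=Q_5(g)$ for every permutation $g$ of the first four points.
We obtain the following values.
\begin{equation}\label{eq:five}
\renewcommand{\arraystretch}{1.15}
\begin{array}{|l|l|rrr|l|}
\hline
g&\text{fixed lines}&n_0&n_1&\tau&P_4(g)\\
\hline
\id&\text{all}&10&15&5&1+5t+6t^2\\
(12)&E_3,\ E_4,\ L_{12},\ L_{34}&4&3&3&1+t\\
(123)&E_4&1&0&2&1-t\\
(12)(34)&L_{12},\ L_{34}&2&-1&1&1+t-2t^2\\
\hline
\end{array}
\end{equation}
Here $(12)$ fixes the three edges at $L_{34}$, and $(12)(34)$ fixes the edge
$\{L_{12},L_{34}\}$. The only edges whose ends are exchanged are $\{L_{13},L_{24}\}$ and
$\{L_{14},L_{23}\}$, in the last row.

\begin{proof}[Proof of Theorem~\ref{thm:quartic}]
The action factors through $S_5$ by Lemma~\ref{lem:N}. The only irreducible characters of
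$S_5$ which are negative at $(123)$ are $[3,2]$ and $[2,2,1]$. Both have degree $5$, and
their values at $(12)$ are $1$ and $-1$. The only one which is negative at $(12)(34)$ is
$[3,1,1]$, of degree $6$. The theorem now follows from \eqref{eq:five}.
\end{proof}

\subsection{The sixteen lines}

Let $a\in N$ change the signs of $\eps_4,\eps_5$, let $b\in N$ change the signs of
$\eps_1,\dots,\eps_4$, and put $c=(123)$ and $s=(12)$.

\begin{Proposition}\label{prop:traces}
The characters $h_i$ of $\HH^i(\DP_3)$ take the following values.
\[
\begin{array}{|c|rrrrrr|}
\hline
&\id&a&b&c&ac&s\\
\hline
h_1&15&3&7&0&0&5\\
h_2&81&-3&9&0&0&9\\
h_3&185&-7&-23&-1&-1&5\\
h_4&150&6&-42&0&0&0\\
\hline
\end{array}
\]
\end{Proposition}

\begin{proof}
The neighbours of a sign vector $\sigma$ in $\Gamma_4$ are the five vectors $b_i\sigma$, where
$b_i\in N$ changes all signs except the $i$-th. In particular $b=b_5$.

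Each of $a$, $b$ and $ac$ changes the fourth sign, and so fixes no vertex. The element $b$
exchanges the ends of exactly the eight edges $\{\sigma,b\sigma\}$. The element $a$ changes
only two signs, so it exchanges the ends of no edge. The same then holds for $ac$, since
$(ac)^3=a$.

The permutations $c$ and $s$ alter at most three places, so neither exchanges the ends of an
edge. The vertices fixed by $c$ are the four with $\sigma_1=\sigma_2=\sigma_3$, and those
fixed by $s$ are the eight with $\sigma_1=\sigma_2$. A permutation which fixes $\sigma$ fixes
$b_i\sigma$ exactly when it fixes $i$. Hence $n_1(c)=4\cdot2/2=4$ and $n_1(s)=8\cdot3/2=12$.

The number $\tau(g)$ is one more than the trace of the signed permutation matrix of $g$, and
$P_4(g)$ is given by Lemma~\ref{lem:N} and \eqref{eq:five}. Altogether we have
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{|c|rrr|l|l|}
\hline
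g&n_0&n_1&\tau&Q_4(g)&P_4(g)\\
\hline
\id&16&40&6&1+10t+25t^2&1+5t+6t^2\\
a&0&0&2&1-2t+t^2&1+5t+6t^2\\
b&0&-8&-2&1+2t-7t^2&1+5t+6t^2\\
c&4&4&3&1+t+t^2&1-t\\
ac&0&0&-1&1+t+t^2&1-t\\
s&8&12&4&1+4t+5t^2&1+t\\
\hline
\end{array}
\]
and by Proposition~\ref{prop:product} the product of the last two columns is $P_3(g)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Proposition~\ref{prop:product} shows that $\HH^i=0$ for $i>4$, and $\HH^0=\phi_1^0$ because
$\DP_3$ is connected. For the other groups we compare Proposition~\ref{prop:traces} with the
classical character table of $W(E_6)$. The six columns we need are reproduced in
Appendix~\ref{app:table}.

\subsection{The first cohomology group}

We have $h_1(\id)=15$ and $h_1(c)=0$. If $\phi_{10}^9$ occurred in $\HH^1$, the other
constituents would be five linear characters, giving $h_1(c)=3$. All other irreducible
characters of degree at most $15$ are positive at $c$, except for $\phi_{15}^4$ and
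$\phi_{15}^{16}$. Since $h_1(s)=5$, we get $\HH^1=\phi_{15}^4$.

\subsection{The second cohomology group}

The sum $\chi(a)+\chi(c)+\chi(ac)$ is negative for $\chi=h_2$, and hence for one of its
constituents. The irreducible characters of degree at most $81$ for which it is negative are
$\phi_{60}^8$, $\phi_{80}^7$, $\phi_{81}^6$ and $\phi_{81}^{10}$. Every character satisfies
$\chi(a)\geq-\chi(\id)/5$, since every irreducible one does. So if $\phi_{60}^8$ or
$\phi_{80}^7$ occurred, we would have $h_2(a)\geq4-21/5$ or $h_2(a)\geq0-1/5$ respectively.
Both contradict $h_2(a)=-3$. Since $h_2(s)=9$, we get $\HH^2=\phi_{81}^6$.

\subsection{The third and fourth cohomology groups}

The group $N$ consists of the identity, ten conjugates of $a$ and five conjugates of $b$. The
$N$-invariants of a representation with character $\chi$ therefore have dimension
\begin{equation}\label{eq:nu}
\nu(\chi)=\tfrac1{16}\bigl(\chi(\id)+10\chi(a)+5\chi(b)\bigr).
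\end{equation}
We find $\nu(h_3)=\nu(h_4)=0$. So every constituent of $\HH^3$ or $\HH^4$ has $\nu=0$, and is
one of
\[
\phi_{10}^9,\quad\phi_{15}^5,\quad\phi_{15}^{17},\quad\phi_{20}^{10},\quad
\phi_{30}^3,\quad\phi_{30}^{15},\quad\phi_{80}^7,\quad\phi_{90}^8.
\]
Fix $i\in\{3,4\}$. Let $x_n\geq0$ be the number of constituents of $\HH^i$ of dimension $n$,
counted with multiplicity, and put $x=(x_{10},x_{15},x_{20},x_{30},x_{80},x_{90})$. Then
\[
\left(\begin{array}{rrrrrr}
10&15&20&30&80&90\\
2&-1&-4&2&0&-6\\
-2&3&2&3&-4&0\\
2&-1&2&-1&0&0
\end{array}\right)x^{\mathsf T}
=\begin{pmatrix}h_i(\id)\\h_i(a)\\h_i(c)\\h_i(ac)\end{pmatrix}.
\]
The first, second, third and fifth columns are linearly independent, so the kernel of the
matrix has dimension two. It is spanned by $(1,0,-1,0,-1,1)$ and $(2,4,-1,-2,0,0)$. The
vectors $(0,1,0,0,1,1)$ and $(1,0,0,2,1,0)$ are solutions for $i=3$ and $i=4$ respectively.
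Hence there are $\alpha,\beta\in\QQ$ such that
\[
\begin{array}{ll}
x=(\alpha+2\beta,\ 1+4\beta,\ -\alpha-\beta,\ -2\beta,\ 1-\alpha,\ 1+\alpha)
&\text{if }i=3,\\[3pt]
x=(1+\alpha+2\beta,\ 4\beta,\ -\alpha-\beta,\ 2-2\beta,\ 1-\alpha,\ \alpha)
&\text{if }i=4.
\end{array}
\]

For $i=3$ this gives $2x_{10}+2x_{20}+x_{30}=0$. All three terms are nonnegative, so they
vanish, and $\alpha=\beta=0$. Thus $\HH^3$ is the sum of $\phi_{80}^7$, $\phi_{90}^8$ and one of
$\phi_{15}^5$, $\phi_{15}^{17}$. Since $h_3(s)=5$, we get
\[
\HH^3=\phi_{15}^5+\phi_{80}^7+\phi_{90}^8.
\]

For $i=4$ it gives $x_{15}+4x_{20}+4x_{90}=0$, and again $\alpha=\beta=0$. Thus $\HH^4$ is the
sum of $\phi_{10}^9$, $\phi_{80}^7$ and two constituents of dimension $30$. Since $h_4(s)=0$,
these two have opposite traces at $s$, and we get
\[
\HH^4=\phi_{10}^9+\phi_{80}^7+\phi_{30}^3+\phi_{30}^{15}.
\]
This completes the proof.\qed

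\appendix
\section{Character values of $W(E_6)$}\label{app:table}

The elements $s$, $a$ and $b$ are products of the reflections in one, two and four mutually
orthogonal roots. In the notation of \cite{carterclasses} they lie in the classes $A_1$,
$2A_1$ and $4A_1$ of $W(E_6)$, while $c$ and $ac$ lie in the classes $A_2$ and $A_2+2A_1$.

The values below are those of Frame's character table \cite{frame}; see also $U_4(2).2$ in
\cite{atlas}, and \cite[Appendix C]{GP} for the passage from Frame's names to the
$\phi_n^e$. Where a row has two names, the second is the product of the first with the sign
character. It has the same values, except that the value at $s$ changes sign. The last column
is computed from \eqref{eq:nu}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|ll|rrrrrr|r|}
\hline
\chi&\chi\otimes\mathrm{sgn}&\id&a&b&c&ac&s&\nu\\
\hline
\phi_1^0&\phi_1^{36}&1&1&1&1&1&1&1\\
\phi_6^1&\phi_6^{25}&6&2&-2&3&-1&4&1\\
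\phi_{15}^4&\phi_{15}^{16}&15&3&7&0&0&5&5\\
\phi_{20}^2&\phi_{20}^{20}&20&4&4&5&1&10&5\\
\phi_{24}^6&\phi_{24}^{12}&24&0&8&0&0&4&4\\
\phi_{60}^5&\phi_{60}^{11}&60&4&-4&-3&1&10&5\\
\phi_{60}^8&&60&4&12&-6&-2&0&10\\
\phi_{64}^4&\phi_{64}^{13}&64&0&0&4&0&16&4\\
\phi_{81}^6&\phi_{81}^{10}&81&-3&9&0&0&9&6\\
\hline
\phi_{10}^9&&10&2&-6&-2&2&0&0\\
\phi_{15}^5&\phi_{15}^{17}&15&-1&-1&3&-1&5&0\\
\phi_{20}^{10}&&20&-4&4&2&2&0&0\\
\phi_{30}^3&\phi_{30}^{15}&30&2&-10&3&-1&10&0\\
\phi_{80}^7&&80&0&-16&-4&0&0&0\\
\phi_{90}^8&&90&-6&-6&0&0&0&0\\
\hline
\end{array}
\]
As a check, summing the squares in each of the six columns over all $25$ characters gives the
centraliser orders $51840$, $192$, $1152$, $216$, $24$ and $1440$.

\end{document}
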